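\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sst}{{\odot\star}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Wloc}{\mathcal{W}^c_{\mathrm{loc}}}

\title{Periodic Center Manifolds for DDEs, One Period at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the periodic center manifold theorem of Lentjes, Spek, Bosschaert and Kuznetsov, both in the abstract setting of dual semigroups and for classical delay differential equations. Solutions are cut into segments of one period, so that the Lyapunov--Perron equation becomes an equation for sequences. Its solution is shown to be smooth by a linear contraction argument. The starting time enters as an ordinary parameter, and therefore the same argument gives joint smoothness in time and state.
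\end{abstract}

\section{Introduction}\label{sec:intro}
The state space of a delay differential equation (DDE) is infinite-dimensional, but a bifurcation of a limit cycle involves only finitely many directions. A center manifold makes this precise, and the periodic normal forms for the fold, period-doubling and torus bifurcations are built on it \cite{LSBK2}. For classical DDEs, and more generally for periodic perturbations of dual semigroups, the required center manifold theorem was established by Lentjes, Spek, Bosschaert and Kuznetsov \cite{LSBK}.

Our purpose is to prove that theorem by simpler means. The proof assumes no invariant manifold theorem and no result of \cite{LSBK}. Its only fixed point theorem is Banach's.

\subsection{Background}
Let $h>0$, let $F$ be a smooth map from $X:=C([-h,0],\R^d)$ to $\R^d$, and write $x_t(\theta):=x(t+\theta)$. Suppose that
\begin{equation}\label{DDE}\tag{DDE}
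\dot x(t)=F(x_t)
\end{equation}
has a $T$-periodic solution $\gamma$. The deviation $y=x-\gamma$ obeys
\begin{equation}\label{TDDE}\tag{T-DDE}
\dot y(t)=L(t)y_t+G(t,y_t),
\end{equation}
with $L(t):=DF(\gamma_t)$ and $G(t,\varphi):=F(\gamma_t+\varphi)-F(\gamma_t)-L(t)\varphi$. One looks for a $T$-periodic family of locally invariant manifolds through $y=0$, tangent to the eigenspaces of the Floquet multipliers on the unit circle.

The proof in \cite{LSBK} adapts the construction of Diekmann and van Gils for equilibria \cite{DvG,DvGVLW}, and follows work of Church and Liu on impulsive equations \cite{CL} and of Hupkes and Verduyn Lunel on equations of mixed type \cite{HVL}. It lifts an exponential trichotomy from $X$ to three dual spaces and builds a pseudo-inverse from improper weak$^\star$ integrals. Smoothness is then obtained from the theory of contractions on scales of Banach spaces of Vanderbauwhede and van Gils \cite{VvG}. The later papers \cite{LWK,LDFK} rely on the same theory.

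A second route is to apply an invariant manifold theorem for maps, such as that of Chen, Hale and Tan \cite{CHT}, to the period map. Buza and Haller take this route for spectral submanifolds \cite{BH}; see \cite{ABH} for a corresponding theorem on periodic DDEs. The main work is then done by the quoted theorem, and the outcome is a continuous family of smooth fibers.

Our proof rests on three choices.
\begin{enumerate}
\item \emph{The unknown is the sequence of one-period segments of a solution.} Inverting the linear part then takes a few geometric series in $X$. No spectral theory on dual spaces is needed.
\item \emph{The cut-off does not depend on time.} It is built from the norm and finitely many functionals. Invariance and periodicity of the manifold then follow from its definition.
\item \emph{Only the first derivative is constructed.} It solves a linear equation, and if the coefficients of that equation are $C^r$, the equation is a contraction in a $C^r$ norm. This yields all higher derivatives.
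\end{enumerate}
Several ingredients are classical. Exponentially weighted spaces are used as in \cite{VvG}, and sampling a linear equation at discrete times as in Henry \cite[Section 7.6]{Henry}. A cut-off that is smooth only near the manifold appears in \cite[Chapter IX]{DvGVLW}. The induction in item 3 is modeled on the textbook proof that flows of ODEs are smooth \cite[Chapter V]{Hartman}. Closest in spirit to our smoothness argument is the work of P\"otzsche and Siegmund \cite{PS}, who showed for general nonautonomous difference equations that direct estimates can replace scales of Banach spaces and fiber contractions.

\subsection{Overview}
Section \ref{sec:dual} introduces the abstract equation. Section \ref{sec:existence} contains the proof, with Theorem \ref{thm:main} as the general result and Corollary \ref{cor:DDE} as the result for DDEs. Two short appendices serve only to match our formulation with that of \cite{LSBK}. Appendix \ref{app:spectral} derives our spectral hypothesis from theirs, and Appendix \ref{app:voc} shows that the two semiflows coincide.

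\section{Dual perturbation theory}\label{sec:dual}
We collect the few elements of sun-star calculus that will be used. The standard reference is \cite[Chapters II and III]{DvGVLW}. Throughout, $T>0$ is the period and $C$ denotes a constant that may change from line to line.

\subsection{Duality structure}
Let $T_0$ be a $\mathcal C_0$-semigroup on a real Banach space $X$. Let $X^\odot$ be the largest subspace of $X^\star$ on which the adjoint semigroup is strongly continuous, let $T_0^\odot$ be the restricted semigroup, and let $T_0^\sst$ be its adjoint on $X^\sst$. The embedding $j:X\to X^\sst$ is given by $\langle j\varphi,x^\odot\rangle:=\langle x^\odot,\varphi\rangle$. We assume that $X$ is \emph{$\odot$-reflexive}, which means that $j(X)$ is the subspace of strong continuity of $T_0^\sst$.

Put $Y:=C([0,T],X)$ and $\widetilde Y:=C([0,T],X^\sst)$, with supremum norms. We need one fact \cite[Section III.2]{DvGVLW}: the weak$^\star$ integral below lies in $j(X)$ and defines a linear operator $\mathcal V:\widetilde Y\to Y$ with
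\begin{equation}\label{eq:V}
(\mathcal Vg)(t):=j^{-1}\int_0^tT_0^\sst(t-\tau)g(\tau)\,d\tau,\qquad \|(\mathcal Vg)(t)\|\le c\int_0^t\|g(\tau)\|\,d\tau,
\end{equation}
for some constant $c$.

\subsection{Time-dependent perturbations}\label{sec:pert}
Fix an integer $k\ge1$. Let $B:\R\to\mathcal L(X,X^\sst)$ be continuous and $T$-periodic. Let $R:\R\times X\to X^\sst$ be $T$-periodic in its first argument, with $D_2^iR$ continuous for $0\le i\le k$, and with
\[
R(t,0)=0,\qquad D_2R(t,0)=0,\qquad \forall t\in\R.
\]
We study the abstract integral equation
\begin{equation}\label{AIE}\tag{T-AIE}
u(t)=T_0(t-s)u(s)+j^{-1}\int_s^tT_0^\sst(t-\tau)\big[B(\tau)u(\tau)+R(\tau,u(\tau))\big]\,d\tau .
\end{equation}
A \emph{solution} on an interval is a continuous function that satisfies \eqref{AIE} for all $s\le t$ in that interval. By the semigroup property it suffices to take for $s$ the left endpoint, if there is one, and solutions on adjacent intervals can be joined when they agree at the common endpoint.

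By \eqref{eq:V} and Picard iteration, every $\varphi\in X$ is the value at time $s$ of a unique maximal forward solution $S(\cdot,s,\varphi)$. We call $S$ the \emph{time-dependent semiflow}. For $R=0$ it is a linear evolutionary system $U$, and uniqueness gives $U(t,r)U(r,s)=U(t,s)=U(t+T,s+T)$ for $s\le r\le t$.

\subsection{Solution segments}\label{sec:segments}
For $s\in\R$ define $B_s\in\mathcal L(Y,\widetilde Y)$ by $(B_sy)(t):=B(s+t)y(t)$. By \eqref{eq:V} we have $\|(\mathcal VB_s)^n\|\le(cT\max\|B\|)^n/n!$, so $I-\mathcal VB_s$ is invertible. Hence
\begin{equation}\label{eq:segment}
y=T_0(\cdot)\varphi+\mathcal V(B_sy+g)\quad\Longleftrightarrow\quad y=\mathcal U_s\varphi+\mathcal V_sg,
\end{equation}
where $\mathcal U_s:=(I-\mathcal VB_s)^{-1}T_0(\cdot)$ and $\mathcal V_s:=(I-\mathcal VB_s)^{-1}\mathcal V$. The \emph{monodromy operator} $M(s):=U(s+T,s)$ is given by $M(s)\varphi=(\mathcal U_s\varphi)(T)$.

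The starting time $s$ enters these formulas only through $B$, and never through the semigroup. Since operator inversion is smooth, $B_s$, $\mathcal U_s$, $\mathcal V_s$ and $M(s)$ are $T$-periodic and norm continuous in $s$, and they are $C^l$ if $B$ is $C^l$.

Nonlinear maps are treated in the same way. If $O\subseteq X$ is open and $H:\R\times O\to X^\sst$ is continuous, put
\[
H_s(y)(t):=H(s+t,y(t))
\]
for $y$ in the open subset $C([0,T],O)$ of $Y$. If $H$ is $C^l$, $l\ge0$, then so is $(s,y)\mapsto H_s(y)\in\widetilde Y$, and its derivatives are computed pointwise in $t$. This follows from Taylor's formula, because the continuity of the derivatives of $H$ is uniform at the points of the compact set $\{(s+t,y(t)):t\in[0,T]\}$. Likewise, $H_s$ is $C^l$ for fixed $s$ if $D_2^iH$ is continuous for $i\le l$.

\section{Existence of the center manifold}\label{sec:existence}
We first invert the linear part and then cut off the nonlinearity. This produces a Lipschitz manifold in Section \ref{sec:lipschitz}, which is shown to be smooth in Section \ref{sec:smooth}.

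\subsection{Spectral decomposition of $X$}
The following is our only spectral assumption. Spectra refer to complexifications.

\begin{hypothesis}\label{hyp}
There is a $\beta>1$ such that the part of the spectrum of $M(0)$ in the annulus $\beta^{-1}\le|z|\le\beta$ lies on the unit circle. The spectral projection of this part has finite rank $n_0+1\ge1$.
\end{hypothesis}

For $0\le s\le T$ we have $M(s)=U(s,0)U(T,s)$ and $M(0)=U(T,s)U(s,0)$. So all $M(s)$ have the same nonzero spectrum. Let $P_-(s)$, $P_0(s)$ and $P_+(s)$ be the Riesz projections of $M(s)$ for the spectrum inside, on and outside the unit circle. They are real operators. Negative powers of $M(s)$ are understood on the ranges of $P_0(s)$ and $P_+(s)$.

Fix $\rho>1$ with $\rho^{2k}<\beta$, and put $\alpha:=\sqrt\rho$. With
\[
J_r^n:=\frac1{2\pi\mathrm i}\oint_{|z|=r}z^n(z-M(s))^{-1}\,dz,
\]
the functional calculus gives $M^nP_-=J^n_{1/\beta}$ for $n\ge0$, $M^{-n}P_+=-J_\beta^{-n}$ for $n\ge1$, and $M^nP_0=J_\alpha^n-J^n_{1/\alpha}$ for $n\in\Z$. On these four circles the resolvent is continuous and periodic in $s$. Therefore, uniformly in $s$,
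\begin{equation}\label{eq:powers}
\|M^nP_-\|+\|M^{-n}P_+\|\le C\beta^{-n}\quad(n\ge0),\qquad \|M^nP_0\|\le C\alpha^{|n|}\quad(n\in\Z).
\end{equation}
The formula $P_0=J^0_\alpha-J^0_{1/\alpha}$ also shows that $P_0$ is $T$-periodic and continuous, and $C^l$ if $B$ is $C^l$. In particular, the \emph{center subspace} $X_0(s):=\operatorname{ran}P_0(s)$ has dimension $n_0+1$ for every $s$. The \emph{center bundle} is $X_0:=\{(s,\varphi):\varphi\in X_0(s)\}$.

\subsection{Slowly growing solutions of the linear equation}
For a Banach space $E$ and $p\in\{1,\dots,2k\}$, let $\BS^p(E)$ be the Banach space of sequences $e=(e_n)_{n\in\Z}$ in $E$ with
\[
\|e\|_p:=\sup_{n\in\Z}\rho^{-p|n|}\|e_n\|<\infty .
\]
Give $Z:=\widetilde Y\times X$ the sum norm. For a sequence $z=(g_n,\psi_n)_n$ in $Z$, consider the following problem for a sequence $v$ in $Y$:
\begin{equation}\label{eq:linear}
v_n=T_0(\cdot)v_n(0)+\mathcal V(B_sv_n+g_n),\qquad v_{n+1}(0)=v_n(T),\qquad P_0(s)v_0(0)=P_0(s)\psi_0 .
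\end{equation}
The first two equations are required for all $n\in\Z$. They say that the $v_n$ are consecutive segments of a solution of the inhomogeneous linear equation. Of the $\psi_n$ only $\psi_0$ matters; the others are carried along to keep the notation uniform.

\begin{proposition}\label{prop:linear}
There is a $\kappa\ge1$ with the following property. For each $s\in\R$ there are operators $K_{nm}\in\mathcal L(Z,Y)$ with
\begin{equation}\label{eq:kernel}
\sum_{m\in\Z}\|K_{nm}\|\rho^{p|m|}\le\kappa\rho^{p|n|},\qquad \forall n\in\Z,\ p\in\{1,\dots,2k\},
\end{equation}
such that for $z\in\BS^p(Z)$ the unique solution of \eqref{eq:linear} in $\BS^p(Y)$ is $v=\mathcal K_sz$, where $(\mathcal K_sz)_n:=\sum_mK_{nm}z_m$. If all $g_n$ vanish, then $v_0(0)=P_0(s)\psi_0$.
\end{proposition}

\begin{proof}
Put $x_n:=v_n(0)$ and $\xi_n:=(\mathcal V_sg_n)(T)$. By \eqref{eq:segment}, problem \eqref{eq:linear} is equivalent to
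\[
v_n=\mathcal U_sx_n+\mathcal V_sg_n,\qquad x_{n+1}=Mx_n+\xi_n,\qquad P_0x_0=P_0\psi_0 .
\]
Substitution shows that the last two equations are solved by
\begin{align*}
x_n=M^nP_0\psi_0&+\sum_{m<n}M^{n-1-m}P_-\xi_m-\sum_{m\ge n}M^{n-1-m}P_+\xi_m\\
&+\sum_{0\le m<n}M^{n-1-m}P_0\xi_m-\sum_{n\le m<0}M^{n-1-m}P_0\xi_m .
\end{align*}
This defines the $K_{nm}$ and gives the last assertion. In the first two sums $|m|\le|n|+|n-m|$, and in the last two $|m|=|n|-|n-m|$. So, by \eqref{eq:powers}, their contributions to \eqref{eq:kernel} are at most $C\rho^{p|n|}$ times geometric series with ratios $\rho^p/\beta<1$ and $\alpha/\rho^p<1$, respectively. The terms $M^nP_0\psi_0$ and $\mathcal V_sg_n$ contribute at most $C\rho^{p|n|}$. All constants are independent of $s$.

For uniqueness, let $x\in\BS^p(X)$ satisfy $x_{n+1}=Mx_n$ and $P_0x_0=0$. Then $P_0x_n=0$ for all $n$. Moreover, $P_-x_n=M^mP_-x_{n-m}$ and $P_+x_n=M^{-m}P_+x_{n+m}$, and both right-hand sides tend to zero as $m\to\infty$.
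\end{proof}

\subsection{Modification of the nonlinearity}
The unit vectors of $\bigcup_sX_0(s)$ form a relatively compact set. Indeed, if $\varphi_n\in X_0(s_n)$ are unit vectors and $s_n\to s$ in $[0,T]$, then $\varphi_n-P_0(s)\varphi_n\to0$, while $P_0(s)\varphi_n$ is bounded in a finite-dimensional space. Cover this set by finitely many balls of radius $\frac12$ centered at unit vectors, and choose norming functionals $x_1^\star,\dots,x_N^\star$ for the centers. The seminorm $|\varphi|:=\max_i|\langle x_i^\star,\varphi\rangle|$ satisfies $|\varphi|\le\|\varphi\|$ on $X$, and
\begin{equation}\label{eq:seminorm}
|\varphi|\ge\tfrac12\|\varphi\|,\qquad\forall(s,\varphi)\in X_0 .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $\delta>0$ define
\[
R^\delta(t,\varphi):=\chi\Big(\frac{\|\varphi\|}{7\delta}\Big)\prod_{i=1}^N\chi\Big(\frac{\langle x_i^\star,\varphi\rangle}{\delta}\Big)R(t,\varphi),\qquad O:=\{\|\varphi\|<7\delta\}\cup\{|\varphi|>2\delta\}.
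\]
The map $R^\delta$ is continuous and $T$-periodic, and it agrees with $R$ for $\|\varphi\|\le\delta$. The open set $O\subseteq X$ contains the cone $\{\|\varphi\|\le3|\varphi|\}$, because $7/3>2$.

\begin{lemma}\label{lem:cutoff}
For sufficiently small $\delta>0$ the following statements hold.
\begin{enumerate}
\item $R^\delta(t,\cdot)$ has a global Lipschitz constant $\epsilon_\delta$, independent of $t$, and $\epsilon_\delta\to0$ as $\delta\downarrow0$.
\item On $\R\times O$ the derivatives $D_2^iR^\delta$, $i\le k$, are continuous and bounded. If $R$ is $C^l$ with $l\le k$, then $R^\delta$ is $C^l$ there, with bounded derivatives up to order $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_\delta$ be the supremum of $\|D_2R(t,\varphi)\|$ over $t\in\R$ and $\|\varphi\|\le14\delta$. Since $D_2R$ is continuous, periodic and zero on the compact set $[0,T]\times\{0\}$, we have $\omega_\delta\to0$. On the ball of radius $14\delta$, the map $R(t,\cdot)$ is $\omega_\delta$-Lipschitz and bounded by $14\delta\omega_\delta$. The scalar factor vanishes outside this ball and is $(C/\delta)$-Lipschitz, with $C$ independent of $\delta$. So $\epsilon_\delta=(1+14C)\omega_\delta$ will do.

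Where $|\varphi|>2\delta$ we have $R^\delta=0$. Where $\|\varphi\|<7\delta$ the only nonsmooth factor equals $1$, and the continuous derivatives of $R$ are bounded for small $\delta$ by the same compactness argument.
\end{proof}

From now on, $\delta$ is fixed so that Lemma \ref{lem:cutoff} applies and $\epsilon_\delta\le1/(16\kappa^2)$.

\subsection{Existence of a Lipschitz center manifold}\label{sec:lipschitz}
The \emph{modified equation} is \eqref{AIE} with $R^\delta$ in place of $R$. We call a solution $u:\R\to X$ of the modified equation \emph{tempered} if $\sup_t\rho^{-|t|/T}\|u(t)\|<\infty$, and we put
\[
\mathcal W^c(s):=\{u(s):u\text{ is a tempered solution}\}.
\]
The \emph{segments of $u$ at time $s$} are the functions $v_n:=u(s+nT+\cdot)\in Y$. By periodicity, $u$ is a tempered solution if and only if $v$ lies in $\BS^1(Y)$ and satisfies the first two equations of \eqref{eq:linear} with $g_n=R^\delta_s(v_n)$.

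\begin{proposition}\label{prop:lipschitz}
For every $(s,\varphi)\in\R\times X$ there is exactly one tempered solution $u$ with $P_0(s)u(s)=P_0(s)\varphi$. The map $\mathcal C(s,\varphi):=u(s)$ is $T$-periodic in $s$ and $2\kappa$-Lipschitz in $\varphi$, and
\[
\mathcal C(s,0)=0,\qquad\mathcal W^c(s)=\mathcal C(s,X_0(s))\subseteq O .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:linear}, the conditions on $u$ are equivalent to the equation
\[
v=\mathcal K_s\big(R^\delta_s(v_n),\varphi\big)_n
\]
in $\BS^1(Y)$. The right-hand side is $\kappa\epsilon_\delta$-Lipschitz in $v$ and $\kappa$-Lipschitz in $\varphi$, and $\kappa\epsilon_\delta\le\frac12$. So there is a unique solution. It is $2\kappa$-Lipschitz in $\varphi$ and vanishes for $\varphi=0$. Uniqueness gives $\mathcal W^c(s)=\mathcal C(s,X_0(s))$. It also gives periodicity, since a time shift by $T$ preserves both $P_0$ and the set of tempered solutions.

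Let $\varphi\in X_0(s)$ and $x:=\mathcal C(s,\varphi)$. By linearity of $\mathcal K_s$ and the last assertion of Proposition \ref{prop:linear},
\[
\|x-\varphi\|\le\kappa\epsilon_\delta\|v\|_1\le2\kappa^2\epsilon_\delta\|\varphi\|\le\tfrac18\|\varphi\| .
\]
Hence $\|x\|\le\frac98\|\varphi\|$, and $|x|\ge\frac38\|\varphi\|$ by \eqref{eq:seminorm}. Thus $\|x\|\le3|x|$ and $x\in O$.
\end{proof}

In particular, tempered solutions never leave the set $O$ on which $R^\delta$ is smooth.

\subsection{Smoothness of the center manifold}\label{sec:smooth}
Smoothness in the state and in time will both follow from the next lemma. In it, $Y$ and $Z$ may be arbitrary Banach spaces.

\begin{lemma}\label{lem:smooth}
Let $(\mathcal Kz)_n=\sum_mK_{nm}z_m$, where the $K_{nm}\in\mathcal L(Z,Y)$ satisfy \eqref{eq:kernel}. Let $\Lambda$ be a convex open subset of a Banach space $E$. Suppose that $f:\Lambda\times Y\to Z$ is continuous, that $f(\cdot,0)$ is bounded, and that every $f(\lambda,\cdot)$ is $\frac1{2\kappa}$-Lipschitz.
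\begin{enumerate}
\item The equation $v=\mathcal K(f(\lambda,v_n))_n$ has a unique solution $v(\lambda)\in\BS^1(Y)$, and each $v_n:\Lambda\to Y$ is continuous.
\item Suppose that all $v_n(\lambda)$ lie in an open set $\mathcal O\subseteq Y$, and that $f$ is $C^l$ on $\Lambda\times\mathcal O$ for some $1\le l\le k$, with
\begin{equation}\label{eq:growth}
\|D^if(\lambda,y)\|\le C(1+\|y\|),\qquad1\le i\le l .
\end{equation}
Then each $v_n$ is $C^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $\rho^{-2|n|}\|e_n\|\le\rho^{-|n|}\|e\|_1$ has the following consequence.
\begin{equation}\label{eq:squeeze}
\text{If $e$ stays bounded in $\BS^1$ and $e_n\to0$ for each $n$, then $\|e\|_2\to0$.}
\end{equation}

\emph{Step 1: continuity.} The right-hand side of the equation is a $\frac12$-contraction on every $\BS^p(Y)$. So $v(\lambda)$ exists, $\|v(\lambda)\|_1$ is bounded on $\Lambda$, and the increment $d:=v(\lambda+\mu)-v(\lambda)$ satisfies
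\begin{equation}\label{eq:increment}
\|d\|_p\le2\kappa\,\big\|\big(f(\lambda+\mu,v_n(\lambda))-f(\lambda,v_n(\lambda))\big)_n\big\|_p,\qquad p=1,2 .
\end{equation}
For $p=2$ the right-hand side tends to zero with $\mu$, by \eqref{eq:squeeze}. This proves the first assertion.

\emph{Step 2: the first derivative.} Put $\zeta_n(\lambda):=(\lambda,v_n(\lambda))$, $A_n:=D_2f\circ\zeta_n$ and $b_n:=D_1f\circ\zeta_n$. Then $\|A_n\|\le\frac1{2\kappa}$ and $\|b_n\|\le C\rho^{|n|}$. So for each $\lambda$ the \emph{variational equation}
\begin{equation}\label{eq:variational}
w=\mathcal K(A_nw_n+b_n)_n
\end{equation}
has a unique solution $w(\lambda)\in\BS^1(\mathcal L(E,Y))$.

Fix $\lambda$. By \eqref{eq:increment} with $p=1$, \eqref{eq:growth} and the mean value inequality, $\|d\|_1\le C\|\mu\|$. Hence the Taylor remainders
\[
e_n:=f(\zeta_n(\lambda+\mu))-f(\zeta_n(\lambda))-A_nd_n-b_n\mu
\]
satisfy $\|e\|_1\le C\|\mu\|$, and $e_n=o(\|\mu\|)$ for each $n$. By \eqref{eq:squeeze}, $\|e\|_2=o(\|\mu\|)$. Since
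\[
d-w\mu=\mathcal K\big(A_n(d_n-w_n\mu)+e_n\big)_n,
\]
we get $\|d-w\mu\|_2\le2\kappa\|e\|_2=o(\|\mu\|)$. Thus each $v_n$ is differentiable, and $Dv:=(Dv_n)_n$ is the solution of \eqref{eq:variational}.

\emph{Step 3: regularity of the first derivative.} For a sequence $w$ of maps defined on $\Lambda$, put
\[
[w]_i:=\sup_{n\in\Z,\ \lambda\in\Lambda}\rho^{-(2i+1)|n|}\|D^iw_n(\lambda)\| .
\]
Let $\mathcal B^r$ be the Banach space of sequences of $C^r$ maps $w_n:\Lambda\to\mathcal L(E,Y)$ for which $[w]_0,\dots,[w]_r$ are finite. We prove by induction that $Dv\in\mathcal B^r$ for $r=0,\dots,l-1$. The case $r=l-1$ gives the second assertion.

By the induction hypothesis, or by Step 1 if $r=0$, the maps $\zeta_n$ are $C^r$ and $\|D^i\zeta_n\|\le C\rho^{(2i-1)|n|}$ for $1\le i\le r$. So $Df\circ\zeta_n$ is $C^r$. For $1\le i\le r$, its $i$th derivative is a finite sum of terms
\[
D^{q+1}f(\zeta_n)\big(D^{i_1}\zeta_n,\dots,D^{i_q}\zeta_n\big),\qquad q\ge1,\quad i_1+\dots+i_q=i .
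\]
By \eqref{eq:growth}, such a term is at most $C\rho^{(1+2i-q)|n|}$ in norm. Therefore
\[
\|D^iA_n\|+\|D^ib_n\|\le C\rho^{2i|n|},\qquad1\le i\le r .
\]
It follows that $[b]_i<\infty$ for $0\le i\le r$. For $w\in\mathcal B^r$, the Leibniz rule gives
\[
[(A_nw_n)_n]_i\le\frac1{2\kappa}[w]_i+C\sum_{q<i}[w]_q,\qquad0\le i\le r .
\]
Now apply \eqref{eq:kernel} with $p=2i+1\le2k-1$. For each $n$, the series in \eqref{eq:variational} and its termwise derivatives up to order $r$ converge uniformly on $\Lambda$, and $\mathcal K$ enlarges each $[\,\cdot\,]_i$ by a factor of at most $\kappa$.

So the right-hand side of \eqref{eq:variational} is an affine map of $\mathcal B^r$ into itself. In the norm $\sum_{i\le r}\theta^i[w]_i$, with $0<\theta\le1$, its Lipschitz constant is at most $\frac12+C\theta$. For small $\theta$ it is a contraction, so it has a fixed point in $\mathcal B^r$. At every $\lambda$ this fixed point solves \eqref{eq:variational} in $\BS^1$, and hence it equals $Dv$.
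\end{proof}

\begin{proposition}\label{prop:smooth}
The map $\mathcal C:\R\times X\to X$ is continuous. Each $\mathcal C(s,\cdot)$ is $C^k$, and $D_2\mathcal C(s,0)=P_0(s)$. If $B$ and $R$ are $C^l$ with $1\le l\le k$, then $\mathcal C$ is $C^l$.
\end{proposition}

\begin{proof}
Fix $\sigma\in\R$. We freeze the linear part at $\sigma$ and move the difference into the nonlinearity. For $\lambda=(s,\varphi)$ and $y\in Y$, let
\[
f(\lambda,y):=\Big((B_s-B_\sigma)y+R^\delta_s(y),\ \ P_0(s)\varphi+(P_0(\sigma)-P_0(s))y(0)\Big)\in Z .
\]
Let $v(\lambda)$ be the segments at time $s$ of the solution in Proposition \ref{prop:lipschitz}, so that $\mathcal C(\lambda)=v_0(\lambda)(0)$. Put $(g_n,\psi_n):=f(\lambda,v_n)$. Then
\[
B_\sigma v_n+g_n=B_sv_n+R^\delta_s(v_n),\qquad\psi_0=P_0(\sigma)v_0(0).
\]
Thus $v$ satisfies \eqref{eq:linear} with $\sigma$ in place of $s$, that is, $v=\mathcal K_\sigma(f(\lambda,v_n))_n$.

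Let $\Lambda$ be the product of an open interval around $\sigma$ and an arbitrary open ball in $X$. Choose the interval so short that $\|B_s-B_\sigma\|+\|P_0(s)-P_0(\sigma)\|\le\frac1{4\kappa}$ on it. Then $f(\lambda,\cdot)$ is $\frac1{2\kappa}$-Lipschitz, and the first part of Lemma \ref{lem:smooth} shows that $\mathcal C$ is continuous on $\Lambda$.

By Proposition \ref{prop:lipschitz}, all $v_n(\lambda)$ lie in $\mathcal O:=C([0,T],O)$. Suppose that $B$ and $R$ are $C^l$. By Lemma \ref{lem:cutoff} and Section \ref{sec:segments}, the term $R_s^\delta(y)$ is $C^l$ on $\Lambda\times\mathcal O$ with bounded derivatives. The other terms of $f$ are linear in $y$ or in $\varphi$, with periodic $C^l$ coefficients. So \eqref{eq:growth} holds, and $\mathcal C$ is $C^l$ on $\Lambda$.

Without any smoothness in time, the same argument applies with $s=\sigma$ fixed, $\lambda=\varphi$ and $l=k$. It shows that $\mathcal C(\sigma,\cdot)$ is $C^k$. At $\varphi=0$ we have $v=0$, so $A_n=0$ and $b_n=(0,P_0(\sigma))$. Now \eqref{eq:variational} and the last assertion of Proposition \ref{prop:linear} give $D_2\mathcal C(\sigma,0)=P_0(\sigma)$.
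\end{proof}

\subsection{Properties of the center manifold}
Restricting $\mathcal C$ to $X_0$, we arrive at the main result.

\begin{theorem}[Local center manifold]\label{thm:main}
Let $T_0$ be a $\mathcal C_0$-semigroup on a $\odot$-reflexive real Banach space $X$. Let $B$ and $R$ be $T$-periodic perturbations as in Section \ref{sec:pert}, with $k\ge1$, and assume Hypothesis \ref{hyp}. Then there are a $\delta>0$ and a continuous map $\mathcal C:X_0\to X$ such that the sets
\[
\Wloc(t):=\{\mathcal C(t,\varphi):\varphi\in X_0(t),\ \|\mathcal C(t,\varphi)\|<\delta\}
\]
have the following properties.
\begin{enumerate}
\item Each $\mathcal C(t,\cdot)$ is $C^k$, with $\mathcal C(t,0)=0$, $D_2\mathcal C(t,0)\varphi=\varphi$ and $P_0(t)\mathcal C(t,\varphi)=\varphi$. Hence $\Wloc(t)$ is an $(n_0+1)$-dimensional $C^k$ submanifold of $X$, tangent to $X_0(t)$ at the origin.
\item $\mathcal C(t+T,\varphi)=\mathcal C(t,\varphi)$ and $\Wloc(t+T)=\Wloc(t)$.
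\item If $\varphi\in\Wloc(s)$ and $\|S(\tau,s,\varphi)\|<\delta$ for all $\tau\in[s,t]$, then $S(t,s,\varphi)\in\Wloc(t)$.
\item If $u$ solves \eqref{AIE} on $\R$ and $\|u(t)\|<\delta$ for all $t$, then $u(t)\in\Wloc(t)$ for all $t$.
\item If $B$ and $R$ are $C^l$ with $1\le l\le k$, then $X_0$ is a $C^l$ vector bundle, $\mathcal C$ is jointly $C^l$, and $\{(t,x):x\in\Wloc(t)\}$ is a $C^l$ submanifold of $\R\times X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Properties 1 and 2 follow from Propositions \ref{prop:lipschitz} and \ref{prop:smooth}, since $\Wloc(t)$ is an open part of the graph $\mathcal W^c(t)$ over $X_0(t)$.

In 3, we have $\varphi=u(s)$ for a tempered solution $u$. On $[s,t]$ the function $S(\cdot,s,\varphi)$ solves the modified equation as well, because $R^\delta=R$ along it. By forward uniqueness, $S(t,s,\varphi)=u(t)\in\mathcal W^c(t)$. In 4, the solution $u$ is itself tempered.

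In 5, the maps $P_0$ and $\mathcal C$ are $C^l$. For $t$ near $\sigma$, the map $(t,\xi)\mapsto(t,P_0(t)\xi)$ with $\xi\in X_0(\sigma)$ trivializes $X_0$. Finally, $(t,\varphi)\mapsto(t,\mathcal C(t,\varphi))$ embeds $X_0$ in $\R\times X$, since it has the $C^l$ left inverse $(t,x)\mapsto(t,P_0(t)x)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains the local center manifold theorem of \cite{LSBK}. That theorem assumes that $B$ is Lipschitz, that $R$ is $C^k$, that $U$ has an exponential trichotomy with $(n_0+1)$-dimensional center, and a further condition in $X^\sst$. By Appendices \ref{app:spectral} and \ref{app:voc}, our theorem then applies, with the same center bundle and the same semiflow. The condition in $X^\sst$ is not needed.

In \cite{LSBK} the symbol $\Wloc$ denotes the union of the fibers $\Wloc(t)$. Dimension and invariance must be read fiber by fiber, as above: already for $R=0$, a moving line $X_0(t)$ sweeps out more than a line.
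\end{remark}

\begin{remark}
If $B$ is only Lipschitz, then $C^k$-smoothness must also be read fiber by fiber, so property 5 needs its extra assumption on $B$. Consider the planar system
\[
\dot x=0,\qquad\dot y=-(1+b(t))y+x^2,
\]
where $b\ge0$ is periodic and Lipschitz but not $C^1$. Near the origin, the only periodic invariant graph over the $x$-axis is $y=p(t)x^2$, where $p>0$ is the periodic solution of $\dot p=1-(1+b)p$. Since $b=(1-\dot p)/p-1$, the function $p$ is not $C^2$.
\end{remark}

\subsection{Application to classical DDEs}
Let $X=C([-h,0],\R^d)$, and let $(T_0(t)\varphi)(\theta):=\varphi(\min\{t+\theta,0\})$ be the shift semigroup. We use the following facts from \cite[Section II.5 and Lemma XII.3.3]{DvGVLW}. The space $X$ is $\odot$-reflexive, $X^\sst\cong\R^d\times L^\infty([-h,0],\R^d)$, and every continuous $\R^d$-valued function $g$ satisfies
\[
\Big(j^{-1}\int_s^tT_0^\sst(t-\tau)(g(\tau),0)\,d\tau\Big)(\theta)=\int_s^{\max\{s,t+\theta\}}g(\tau)\,d\tau .
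\]
Take $B(t)\varphi:=(L(t)\varphi,0)$ and $R(t,\varphi):=(G(t,\varphi),0)$. Then \eqref{AIE} says precisely that $u(t)=y_t$ for a function $y$ with
\[
y(t)=y(s)+\int_s^t\big[L(\tau)y_\tau+G(\tau,y_\tau)\big]\,d\tau,\qquad t\ge s .
\]
So $S$ is the semiflow of \eqref{TDDE}.

\begin{corollary}[Local center manifold for DDEs]\label{cor:DDE}
Let $F$ be $C^{k+1}$ for some $k\ge0$. Let $\gamma$ be a $T$-periodic solution of \eqref{DDE} with $n_0+1\ge1$ Floquet multipliers on the unit circle, counted with algebraic multiplicity. Then the conclusions of Theorem \ref{thm:main} hold for \eqref{TDDE}. The map $\mathcal C$ is jointly $C^k$, and it is $C^{k+1}$ on each fiber.
\end{corollary}

\begin{proof}
If $\gamma$ is $C^r$ with $r\le k+1$, then so is $t\mapsto\gamma_t\in X$, and $\dot\gamma(t)=F(\gamma_t)$ shows that $\gamma$ is $C^{r+1}$. By induction, $t\mapsto\gamma_t$ is $C^{k+1}$. Hence $B$ and $R$ are $C^k$, and $D_2^iR$ is continuous for $i\le k+1$.

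For $nT\ge h$, the operator $M(0)^n=U(nT,0)$ maps the unit ball to a bounded set of functions with a common Lipschitz constant. It is compact by the Arzel\`a--Ascoli theorem. So the nonzero spectrum of $M(0)$ consists of isolated eigenvalues of finite algebraic multiplicity, the Floquet multipliers, and Hypothesis \ref{hyp} holds. Now apply Theorem \ref{thm:main} with $k+1$ in place of $k$, and with $l=k$ if $k\ge1$.
\end{proof}

Translating back, the sets $\gamma_t+\Wloc(t)$ form a $T$-periodic $C^k$ family of $(n_0+1)$-dimensional manifolds through the cycle. This family is locally positively invariant for \eqref{DDE}.

\section{Conclusion and outlook}
We have reduced the periodic center manifold theorem to a linear difference equation, a cut-off, and one lemma on the dependence of a fixed point on a parameter. That lemma treats the state and the starting time alike, so smoothness in time requires no separate theory.

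In Sections \ref{sec:dual} and \ref{sec:existence}, $\odot$-reflexivity entered only through the operator $\mathcal V$ in \eqref{eq:V}. The proof therefore applies unchanged whenever $B$ and $R$ take values in a closed subspace of $X^\sst$ for which \eqref{eq:V} is available. This is the situation of the admissible ranges that Janssens introduced for abstract DDEs \cite{Janssens}.

\appendix
\section{Exponential trichotomies}\label{app:spectral}
The trichotomy assumed in \cite{LSBK} provides uniformly bounded, mutually annihilating projections $Q_-(s)$, $Q_0(s)$, $Q_+(s)$ with sum $I$ and with $U(t,s)Q_\nu(s)=Q_\nu(t)U(t,s)$. Let $U_\nu(t,s)$ be the restriction of $U(t,s)$ to the range of $Q_\nu(s)$. For $\nu\in\{0,+\}$ it is invertible, and $U_\nu(s,t)$ denotes the inverse. There are $a<0<b$ such that, for every $\varepsilon>0$ and $t\ge s$,
\[
\|U_-(t,s)\|\le C_\varepsilon e^{a(t-s)},\quad\|U_+(s,t)\|\le C_\varepsilon e^{-b(t-s)},\quad\|U_0(t,s)\|+\|U_0(s,t)\|\le C_\varepsilon e^{\varepsilon(t-s)} .
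\]

\begin{proposition}
If $U$ has such a trichotomy and $Q_0(0)$ has finite rank $n_0+1\ge1$, then Hypothesis \ref{hyp} holds and $Q_\nu=P_\nu$ for $\nu\in\{-,0,+\}$.
\end{proposition}

\begin{proof}
Since $U$ is periodic, the projections $Q'_\nu(s):=Q_\nu(s+T)$ form a second trichotomy, with restrictions $U'_\nu$. Order the indices by $-<0<+$. Then
\[
Q_\mu(s)Q'_\nu(s)=
\begin{cases}
U_\mu(s,t)\,Q_\mu(t)\,U'_\nu(t,s)\,Q'_\nu(s),&\mu>\nu,\ t\ge s,\\
U_\mu(s,t)\,Q_\mu(t)\,U'_\nu(t,s)\,Q'_\nu(s),&\mu<\nu,\ t\le s.
\end{cases}
\]
Take $\varepsilon<\min\{-a,b\}$. In both cases the right-hand side tends to zero as $|t|\to\infty$. So $Q_\mu Q'_\nu=0$ for $\mu\ne\nu$, and hence $Q_\nu=Q_\nu Q'_\nu=Q'_\nu$.

Thus $Q_\nu(s)$ commutes with $M(s)$. Since $M(s)^n=U(s+nT,s)$, the spectral radius formula places the spectra of the three restrictions of $M(s)$ in $\{|z|\le e^{aT}\}$, $\{|z|=1\}$ and $\{|z|\ge e^{bT}\}$. Both claims follow, with any $\beta$ such that $1<\beta<e^{T\min\{-a,b\}}$.
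\end{proof}

\section{Variation-of-constants formula}\label{app:voc}
Let $B$ be Lipschitz. Then the adjoint of $U(t,s)$ leaves $X^\odot$ invariant, and its restriction $U^\odot(s,t)$ is strongly continuous in $(s,t)$ \cite[Theorems 5.3 and 5.4]{Clement}. With $U^\sst(t,s):=U^\odot(s,t)^\star$, the semiflow of \cite{LSBK} is defined by
\begin{equation}\label{eq:voc}
ju(t)=jU(t,s)u(s)+\int_s^tU^\sst(t,\tau)R(\tau,u(\tau))\,d\tau,\qquad t\ge s .
\end{equation}

\begin{proposition}
A continuous function $u:[s,s']\to X$ satisfies \eqref{eq:voc} if and only if it solves \eqref{AIE}.
\end{proposition}

\begin{proof}
Put $g:=R(\cdot,u(\cdot))$. Let $y$ be the unique solution, with $y(s)=u(s)$, of the linear equation obtained from \eqref{AIE} by replacing the nonlinear term with $g(\tau)$. Then $u$ solves \eqref{AIE} if and only if $u=y$. So it suffices to show that $jy(t)$ equals the right-hand side of \eqref{eq:voc}.

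Fix $t$ and $x^\odot\in X^\odot$, and consider the continuous function $\phi(\tau):=\langle U^\odot(\tau,t)x^\odot,y(\tau)\rangle$ on $[s,t]$. For fixed $\tau<t$ and $r\in[\tau,t]$, the difference $d(r):=y(r)-U(r,\tau)y(\tau)$ solves the same linear equation as $y$, with $d(\tau)=0$. Hence
\[
\phi(r)-\phi(\tau)=\langle U^\odot(r,t)x^\odot,d(r)\rangle=\int_\tau^r\big\langle B(\sigma)d(\sigma)+g(\sigma),\,T_0^\odot(r-\sigma)U^\odot(r,t)x^\odot\big\rangle\,d\sigma .
\]
By strong continuity, $\phi$ has the right derivative $\langle g(\tau),U^\odot(\tau,t)x^\odot\rangle$ at $\tau$. This is continuous in $\tau$, so $\phi(t)-\phi(s)$ is its integral over $[s,t]$. That is the required identity, paired with $x^\odot$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABH} G. Abbasciano, G. Buza and G. Haller, \emph{Data-driven reduced modeling of delayed dynamical systems via spectral submanifolds}, arXiv:2605.22299, 2026.

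\bibitem{BH} G. Buza and G. Haller, \emph{Spectral submanifold reduction for PDEs describing nonlinear continuum vibrations}, arXiv:2607.10675, 2026.

\bibitem{CHT} X.-Y. Chen, J. K. Hale and B. Tan, \emph{Invariant foliations for $C^1$ semigroups in Banach spaces}, J. Differential Equations, 139 (1997), pp. 283--318.

\bibitem{CL} K. E. M. Church and X. Liu, \emph{Smooth centre manifolds for impulsive delay differential equations}, J. Differential Equations, 265 (2018), pp. 1696--1759.

\bibitem{Clement} Ph. Cl\'ement, O. Diekmann, M. Gyllenberg, H. J. A. M. Heijmans and H. R. Thieme, \emph{Perturbation theory for dual semigroups II. Time-dependent perturbations in the sun-reflexive case}, Proc. Roy. Soc. Edinburgh Sect. A, 109 (1988), pp. 145--172.

\bibitem{DvG} O. Diekmann and S. A. van Gils, \emph{The center manifold for delay equations in the light of suns and stars}, in Singularity Theory and its Applications, Part II, Lecture Notes in Math. 1463, Springer, 1991, pp. 122--141.

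\bibitem{DvGVLW} O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and H.-O. Walther, \emph{Delay Equations: Functional-, Complex-, and Nonlinear Analysis}, Springer, 1995.

\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HVL} H. J. Hupkes and S. M. Verduyn Lunel, \emph{Center manifolds for periodic functional differential equations of mixed type}, J. Differential Equations, 245 (2008), pp. 1526--1565.

\bibitem{Janssens} S. G. Janssens, \emph{A class of abstract delay differential equations in the light of suns and stars. II}, arXiv:2003.13341, 2020.

\bibitem{LDFK} B. Lentjes, S. Dani\"els, M. Follon and Yu. A. Kuznetsov, \emph{Center manifolds and normal forms for nonlinearly periodically forced DDEs}, arXiv:2601.18918, 2026.

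\bibitem{LSBK} B. Lentjes, L. Spek, M. M. Bosschaert and Yu. A. Kuznetsov, \emph{Periodic center manifolds for DDEs in the light of suns and stars}, arXiv:2207.02480, 2022; published in J. Dynam. Differential Equations, 37. We refer to the arXiv version.

\bibitem{LSBK2} B. Lentjes, L. Spek, M. M. Bosschaert and Yu. A. Kuznetsov, \emph{Periodic normal forms for bifurcations of limit cycles in DDEs}, J. Differential Equations, 423 (2025); arXiv:2302.08806.

\bibitem{LWK} B. Lentjes, M. Windmolders and Yu. A. Kuznetsov, \emph{Periodic center manifolds for nonhyperbolic limit cycles in ODEs}, Internat. J. Bifur. Chaos, 33 (2023); arXiv:2309.11919.

\bibitem{PS} C. P\"otzsche and S. Siegmund, \emph{$C^m$-smoothness of invariant fiber bundles}, Topol. Methods Nonlinear Anal., 24 (2004), pp. 107--145.

\bibitem{VvG} A. Vanderbauwhede and S. A. van Gils, \emph{Center manifolds and contractions on a scale of Banach spaces}, J. Funct. Anal., 72 (1987), pp. 209--224.
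\end{thebibliography}

\end{document}
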